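\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Speed of convergence by nested convex hulls]{Speed of convergence in first passage percolation by nested convex hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 52A20}
\keywords{First passage percolation, limit shape, Carath\'eodory's theorem}

\begin{abstract}
Tessera deduced from Talagrand's concentration inequality that, in first passage percolation on a Cayley graph of $\Z^d$, the ball of radius $n$ agrees with the ball of a norm up to an error $O((n\log n)^{1/2})$. We give a short proof of this theorem. After a slight increase of the radii, each ball of the average distance lies in the sum of two copies of the ball at half the scale. The rescaled convex hulls of these balls therefore decrease. The limit shape is their intersection, and the error bound follows from Carath\'eodory's theorem.
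\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

First passage percolation turns a graph into a random metric space by giving random lengths to its edges. Here the graph is the Cayley graph of $\Z^d$ for an arbitrary finite generating set, and $|x-y|$ is the graph distance between $x$ and $y$.

The edges receive independent lengths $\omega(e)$ with a common law $\nu$ on $[0,\infty)$. The $\omega$-length of a path is the sum of the lengths of its edges, and $d_\omega(x,y)$ is the infimum of the $\omega$-lengths of the paths from $x$ to $y$. The \emph{average distance} is $\bar d(x,y)=\E d_\omega(x,y)$. It is symmetric, invariant under translations, and satisfies the triangle inequality.

As in Tessera's paper \cite{Te}, the probabilistic input is Talagrand's inequality.\footnote{We quote it in the form \cite[(1.1)]{Te}, which is included there in assumption (A1). In \cite{Ta} it is phrased for the median and for paths with a bounded number of edges.}

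\begin{thmm}[{\cite[Proposition 8.3]{Ta}}]
Under assumptions {\rm (A1)} and {\rm (A2)} below, there are $C_1,C_2>0$ such that for all distinct $x,y\in\Z^d$ and all $u\geq 0$,
\begin{equation}\label{eq:Tal}
P\left(|d_\omega(x,y)-\bar d(x,y)|\geq u\right)\leq C_1\exp\left(-C_2\min\left\{\frac{u^2}{|x-y|},u\right\}\right).
\end{equation}
\end{thmm}

\subsection{The limit shape theorem with an error term}

\

\noindent{\bf Standing assumptions.} The hypotheses are those of \cite{Te}.
\begin{itemize}
\item {\bf (A1)} $\E\exp(c\,\omega(e))<\infty$ for some $c>0$.
\item {\bf (A2)} For some $a>0$, we have $\bar d(x,y)\geq a|x-y|$ for all $x,y\in\Z^d$.
\end{itemize}
In particular $\bar d$ is a metric with finite balls, and adjacent vertices are at average distance at most $b:=\E\omega(e)$. The closed balls of radius $r$ about $0$ for $d_\omega$, for $\bar d$ and for a norm $\|\cdot\|$ on $\R^d$ are written $B_\omega(r)$, $\bar B(r)$ and $B_{\|\cdot\|}(r)$.

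The purpose of this note is to give a simple proof of \cite[Theorem 1.1]{Te}.

\begin{thm}\label{thm:main}{\bf (Quantitative shape theorem)}
Assume {\rm (A1)} and {\rm (A2)}. There are a norm $\|\cdot\|$ on $\R^d$ and a deterministic constant $C$ such that, almost surely, for all large enough $n$,
\begin{equation}\label{eq:main}
B_{\|\cdot\|}\left(n-C(n\log n)^{1/2}\right)\cap\Z^d\subset B_\omega(n)\subset B_{\|\cdot\|}\left(n+C(n\log n)^{1/2}\right).
\end{equation}
\end{thm}

The existence of a limit shape goes back to Richardson \cite{R}, Cox and Durrett \cite{CD} and Kesten \cite{Ke}. Kesten \cite{Ke2} obtained a polynomial rate, and Alexander \cite{Al} reduced the error to $O(n^{1/2}\log n)$. For the standard lattice, Damron and Kubota \cite{DK} proved the outer inclusion in (\ref{eq:main}), and also Theorem \ref{thm:average} below, under a weaker moment condition.

Concentration does not locate the mean, so the difficulty is to compare $\bar d$ with a norm. We know of three earlier methods for this. Alexander's method, also used in \cite{DK}, counts coarse-grained paths to establish a convex hull approximation property, and then improves the error exponent by iteration. Tessera builds nearly equal subdivisions into any number of pieces \cite[\S 4]{Te}, and then proves by induction a Cauchy estimate for the rescaled balls in the Hausdorff distance \cite[\S 5]{Te}. The third method uses the Borsuk--Ulam theorem to rearrange a path from $0$ to $2x$ into two paths from $0$ to $x$. Burago \cite{Bu} applied it to periodic metrics, and Cooperman \cite[\S 5]{Co} to a continuous random model.

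The proof below needs no path counting, Hausdorff estimates or algebraic topology, and no subadditive limit theorem. It cuts one path at one point. Besides (\ref{eq:Tal}) and the Borel--Cantelli lemma, it uses only Carath\'eodory's theorem: \emph{a point in the convex hull of $S\subset\R^d$ is a convex combination of $d+1$ points of $S$, not necessarily distinct.}

\subsection{The random error and the deterministic error}

For $r\geq 0$ set
$$\psi(r)=\left(r\log(r+2)\right)^{1/2}.$$
This function increases to infinity, is $o(r)$, and satisfies $\psi(\theta r)\leq\sqrt\theta\,\psi(r)$ for $0\leq\theta\leq1$. Since $\sqrt2<3/2$ and $\sqrt3<2$, we also have
\begin{equation}\label{eq:psi}
\psi(2r)\leq\tfrac32\psi(r)\quad\text{and}\quad\psi(3r)\leq2\psi(r)\qquad\text{for large }r.
\end{equation}

Theorem \ref{thm:main} combines two estimates. The first is the usual union bound, as in \cite[Proposition 1.2]{Te}.

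\begin{prop}\label{prop:fluct}{\bf (The random error)}
Assume {\rm (A1)} and {\rm (A2)}. There is $D>0$ such that, almost surely, for all large enough real $r$,
\begin{equation}\label{eq:fluct}
|d_\omega(x,y)-\bar d(x,y)|\leq D\psi(r)\qquad\text{for all }x,y\in\bar B(r).
\end{equation}
\end{prop}

\begin{thm}\label{thm:average}{\bf (The deterministic error)}
Assume {\rm (A1)} and {\rm (A2)}. There are a norm $\|\cdot\|$ on $\R^d$ and $C_0>0$ such that for all $x\in\Z^d$,
$$\|x\|\leq\bar d(0,x)\leq\|x\|+C_0\psi(\|x\|).$$
\end{thm}

\subsection{Splitting the balls of the average metric}

Tessera observed that $\bar d$ inherits approximate midpoints from a single configuration in which $d_\omega$ is close to $\bar d$ \cite[\S 3]{Te}. We keep this idea, but put the error into the radii of the balls, so that the conclusion is an exact inclusion.

\begin{defn}\label{def:split}{\bf (Splitting)}
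A translation-invariant metric $\delta$ on $\Z^d$ \emph{splits} if, for some $A>0$, the balls
$$S_r=\{x\in\Z^d:\ \delta(0,x)\leq r+A\psi(r)\}$$
satisfy, for all large enough $r$,
\begin{equation}\label{eq:split}
S_{2r}\subset S_r+S_r.
\end{equation}
\end{defn}

\begin{prop}\label{prop:split}{\bf (The average metric splits)}
Under {\rm (A1)} and {\rm (A2)}, the metric $\bar d$ splits.
\end{prop}

Adding a correction term to absorb an error is a classical device for nearly subadditive sequences; compare \cite{Ha}. The simplification comes from applying it to balls. Indeed, (\ref{eq:split}) makes the convex sets $\frac1r\conv(S_r)$ decrease along the powers of $2$, so that no Cauchy estimate is needed.

\subsection{From splitting to a norm}

The rest of the argument is deterministic. Theorem \ref{thm:average} follows from Proposition \ref{prop:split} and the next statement.

\begin{prop}\label{prop:norm}{\bf (Splitting implies limit shape)}
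Let $\delta$ be a translation-invariant metric on $\Z^d$ with finite balls. If $\delta$ splits, then there are a norm $\|\cdot\|$ on $\R^d$ and $C_0>0$ such that for all $x\in\Z^d$,
$$\|x\|\leq\delta(0,x)\leq\|x\|+C_0\psi(\|x\|).$$
\end{prop}

For the upper bound, we subtract from $x$ one lattice vector which reduces $\|x\|$ by a fixed proportion, while $\delta(0,x)-\|x\|$ drops by at most $O(\psi(\|x\|))$. The use of Carath\'eodory's theorem to extract lattice vectors and leave a shorter remainder comes from \cite{Al} and \cite[Lemma 5.3]{Te}; it is a form of the Shapley--Folkman lemma.

\subsection*{Organization}
Propositions \ref{prop:fluct}, \ref{prop:split} and \ref{prop:norm} are proved in \S\ref{sec:fluct}, \S\ref{sec:split} and \S\ref{sec:norm}. Theorem \ref{thm:main} is deduced in \S\ref{sec:end}.

\section{Proof of Proposition \ref{prop:fluct}}\label{sec:fluct}

Define $D>0$ by $C_2aD^2/8=2d+2$. Let $n$ be a large integer and put $u=D\psi(n)/2$. By (A2), the ball $\bar B(n)$ has $O(n^d)$ points, and any two distinct points $x,y$ in it satisfy $|x-y|\leq 2n/a$. Hence
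$$C_2\min\left\{\frac{u^2}{|x-y|},u\right\}\geq(2d+2)\log n.$$
By (\ref{eq:Tal}), the probability that $|d_\omega(x,y)-\bar d(x,y)|\geq u$ for some such pair is $O(n^{2d}n^{-2d-2})$, which is summable. By the Borel--Cantelli lemma, almost surely this happens for only finitely many $n$. For large real $r$, take $n=\lceil r\rceil$ and use $\psi(n)\leq2\psi(r)$. \qed

\section{The average metric splits}\label{sec:split}

We prove Proposition \ref{prop:split} with $A=14D$. Fix one configuration $\omega$ satisfying the conclusion of Proposition \ref{prop:fluct}. Let $r$ be so large that (\ref{eq:psi}) holds, that (\ref{eq:fluct}) holds at radius $3r$, that $S_{2r}\subset\bar B(3r)$, and that $b+1\leq D\psi(r)$.

Let $x\in S_{2r}$. Since $0\in S_r$, we may assume that $x\notin S_r$. Choose a path from $0$ to $x$ of $\omega$-length at most $d_\omega(0,x)+1$, and let $y$ be its last vertex in $S_r$. The next vertex is outside $S_r$, so
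\begin{equation}\label{eq:y}
\bar d(0,y)\geq r+A\psi(r)-b.
\end{equation}
As $y$ lies on the path, $d_\omega(0,y)+d_\omega(y,x)\leq d_\omega(0,x)+1$. The points $0,y,x$ belong to $\bar B(3r)$, so replacing $d_\omega$ by $\bar d$ changes each of these three distances by at most $D\psi(3r)\leq 2D\psi(r)$. Thus
$$\bar d(0,y)+\bar d(y,x)\leq\bar d(0,x)+1+6D\psi(r).$$
Now use (\ref{eq:y}) and $\bar d(0,x)\leq2r+\frac32A\psi(r)$ to get
$$\bar d(y,x)\leq r+\left(\tfrac12A+6D\right)\psi(r)+b+1\leq r+A\psi(r).$$
By translation invariance $x-y\in S_r$, and so $x=y+(x-y)\in S_r+S_r$. \qed

\section{Splitting implies limit shape}\label{sec:norm}

This section proves Proposition \ref{prop:norm}. Write $h(x)=\delta(0,x)$, so that $h(-x)=h(x)$ and $h(x+y)\leq h(x)+h(y)$. Fix $r_0\geq1$ such that (\ref{eq:split}) holds for $r\geq r_0$. Throughout the section, $r$ is a power of $2$ with $r\geq r_0$.

\subsection{The norm and the lower bound}

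The sets $K_r=\frac1r\conv(S_r)$ are compact, convex and symmetric. Since $S_{2r}\subset S_r+S_r\subset2\conv(S_r)$, we have $K_{2r}\subset K_r$. Set
$$K=\bigcap_rK_r.$$
Let $x\in\Z^d\setminus\{0\}$. By subadditivity $\lfloor r/h(x)\rfloor x\in S_r$, so $\frac1r\lfloor r/h(x)\rfloor x\in K_r$. As $r\to\infty$ these points tend to $x/h(x)$. The sets $K_r$ are closed and nested, so $x/h(x)\in K$.

In particular the compact, convex, symmetric set $K$ spans $\R^d$. It is therefore the unit ball of a norm $\|\cdot\|$, and we have just shown that
\begin{equation}\label{eq:lower}
\|x\|\leq h(x)\qquad\text{for all }x\in\Z^d.
\end{equation}

\subsection{The upper bound}

Put
$$\Delta(x)=h(x)-\|x\|,\qquad M=(2d+2)A,\qquad\theta=1-\frac1{4d+4}.$$
We claim that there is $R$ such that, for every $x\in\Z^d$ with $\|x\|\geq R$, some $x'\in\Z^d$ satisfies
\begin{equation}\label{eq:step}
\|x'\|\leq\theta\|x\|\qquad\text{and}\qquad\Delta(x)\leq\Delta(x')+M\psi(\|x\|).
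\end{equation}

Write $\|x\|=tr$, where $r$ is a power of $2$ and $d+1\leq t<2d+2$. If $R$ is large enough, then $r\geq r_0$ and $M\psi(r)\leq r/2$. Since $x\in trK\subset t\conv(S_r)$, Carath\'eodory's theorem gives
$$x=t_0v_0+\dots+t_dv_d,\qquad v_i\in S_r,\quad t_i\geq0,\quad t_0+\dots+t_d=t.$$
As $t\geq d+1$, one coefficient is at least $1$, say $t_0$. Let $x'=x-v_0$. This is a combination of the $v_i$ with nonnegative coefficients of sum $t-1$. By (\ref{eq:lower}) we have $\|v_i\|\leq h(v_i)\leq r+A\psi(r)$, so
$$\|x'\|\leq(t-1)\left(r+A\psi(r)\right)\leq\|x\|-r+M\psi(r)\leq\|x\|-\frac r2\leq\theta\|x\|.$$
The first of these inequalities, together with $h(x)\leq h(x')+h(v_0)$, also gives
$$\Delta(x)-\Delta(x')\leq h(v_0)+\|x'\|-\|x\|\leq t\left(r+A\psi(r)\right)-tr\leq M\psi(\|x\|).$$
This proves the claim.

Choose $C_0\geq M/(1-\sqrt\theta)$ so large that the bound $\Delta(x)\leq C_0\psi(\|x\|)$ holds for the finitely many $x\in\Z^d$ with $\|x\|<R$. This is possible because $\Delta(0)=0$. Suppose the bound fails somewhere, and let $x$ be a counterexample of least norm. Then $\|x\|\geq R$, and the bound holds for the point $x'$ of (\ref{eq:step}). Hence
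$$\Delta(x)\leq C_0\psi(\theta\|x\|)+M\psi(\|x\|)\leq\left(C_0\sqrt\theta+M\right)\psi(\|x\|)\leq C_0\psi(\|x\|),$$
a contradiction. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

Take the norm of Theorem \ref{thm:average}, and any $\omega$ satisfying the conclusion of Proposition \ref{prop:fluct}. When $\|x\|$ is large, Theorem \ref{thm:average} shows that $x\in\bar B(2\|x\|)$, so (\ref{eq:fluct}) applies to the pair $0,x$ with $r=2\|x\|$. Put $C'=2D+C_0$. Then, for all $x$ outside a finite set $F\subset\Z^d$,
\begin{equation}\label{eq:point}
\bigl|d_\omega(0,x)-\|x\|\bigr|\leq C'\psi(\|x\|)\leq\tfrac12\|x\|.
\end{equation}

Let $n\geq3$ be so large that $F\subset B_\omega(n)\cap B_{\|\cdot\|}(n)$. No point of $F$ can then violate (\ref{eq:main}). If a lattice point $x\notin F$ lies in $B_\omega(n)$ or in $B_{\|\cdot\|}(n)$, then (\ref{eq:point}) gives first $\|x\|\leq2n$, and then
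$$\bigl|d_\omega(0,x)-\|x\|\bigr|\leq C'\psi(2n)\leq2C'(n\log n)^{1/2}.$$
Both inclusions in (\ref{eq:main}) follow, with $C=2C'$. \qed

\end{document}
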